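# The weights for which differences characterize Besov and Triebel–Lizorkin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the classical difference norms characterize weighted Besov and Triebel–Lizorkin spaces. The conditions are explicit, necessary and sufficient. They cover every $A_\infty$ weight, all $1\le p<\infty$ and $1\le q\le\infty$, generalized smoothness, differences of every order, and all endpoints. For homogeneous spaces with $p\le q<\infty$, no Muckenhoupt or doubling hypothesis is needed. The same method characterizes all weights for which the Littlewood–Paley function $g_\lambda^*$ is bounded on $L^p(w)$.

## 1. Introduction

### 1.1. The problem

A weight is a locally integrable, a.e. positive function on $\mathbb R^d$. Cubes are axis-parallel, $\ell_Q$ is the side length, and $\langle w\rangle_Q=w(Q)/|Q|$. The dyadic cubes of side $2^{-j}$ form $\mathcal Q_j$. We write $Q^{(n)}$ for the $n$-th ancestor of $Q$, and $\mathcal Q_n(R)$ for the $n$-th generation descendants of $R$. Recall that $w\in A_\infty$ if, for some $\delta>0$,
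$$(|E|/|Q|)^{1/\delta}\lesssim w(E)/w(Q)\lesssim(|E|/|Q|)^{\delta}\qquad(E\subset Q).\tag{1.1}$$

Fix $1\le p<\infty$, $1\le q\le\infty$, $L\in\mathbb N$, and a positive measurable function $\phi$ such that, for some $\varepsilon>0$,
$$\lambda^{\varepsilon}\lesssim\phi(\lambda r)/\phi(r)\lesssim\lambda^{L-\varepsilon}\qquad(\lambda\ge1,\ r>0).\tag{1.2}$$
This is the class $\mathcal I_o(0,L)$ of [CLSW]. The model case is $\phi(r)=r^s$ with $0<s<L$. Put $\phi_j=\phi(2^j)$, $\Phi(r)=\phi(1/r)$ and $d\sigma=dh/|h|^d$.

We treat two settings together:

- *homogeneous:* $J=\mathbb Z$ and $T=\infty$;
- *inhomogeneous:* $J=\{0,1,2,\dots\}$ and $T=1$.

A cube is *admissible* if $\ell_Q\le T$.

Choose $\chi$ with $\hat\chi\in C_c^\infty$ equal to $1$ near $0$, and put $\chi_j=2^{jd}\chi(2^j\cdot)$. Let $P_jf=(\chi_j-\chi_{j-1})*f$, except that $P_0f=\chi*f$ in the inhomogeneous setting. For sequences $(g_j)_{j\in J}$, let $|\!|\!|\cdot|\!|\!|_B$ be the norm of $\ell^q(L^p(w))$ and $|\!|\!|\cdot|\!|\!|_F$ that of $L^p(w;\ell^q)$. The Besov and Triebel–Lizorkin norms are
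$$\|f\|_X=|\!|\!|(\phi_jP_jf)|\!|\!|_X,\qquad X\in\{B,F\}.$$

With $\Delta_hf=f(\cdot+h)-f$, define
$$[f]_B=\big\|\Phi(|h|)\,\|\Delta_h^Lf\|_{L^p(w)}\big\|_{L^q(|h|\le T,\,\sigma)},$$
$$Df(x)=\big\|\Phi(|h|)\Delta_h^Lf(x)\big\|_{L^q(|h|\le T,\,\sigma)},\qquad [f]_F=\|Df\|_{L^p(w)}.$$
For $q=\infty$ we use the supremum in $[f]_B$ and the essential supremum in $Df$. The difference norm $\|f\|_X^\Delta$ is $[f]_X$ in the homogeneous setting and $\|f\|_{L^p(w)}+[f]_X$ in the inhomogeneous one.

A function is *tempered* if $\int|f|(1+|x|)^{-K}dx<\infty$ for some $K$. We say that **differences characterize $X$** if the following hold.

**(a)** $\|f\|_X\lesssim\|f\|^\Delta_X$ for every tempered function $f$.

**(b)** Every $f\in\mathcal S'$ with $\|f\|_X<\infty$ is a tempered function, and $\|f-\pi\|_X^\Delta\lesssim\|f\|_X$ for some polynomial $\pi$. We require $\pi=0$ in the inhomogeneous setting, and also whenever $\chi_j*f\to0$ pointwise as $j\to-\infty$.

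### 1.2. What was known

Let $\phi(r)=r^s$, $R_w=\inf\{r:w\in A_r\}$ and $\Gamma_w=\sup\{\gamma:w\in RH_\gamma\}$.

- For $w=1$, differences always characterize $B$ [T]. They characterize $F$ when $s>d(1/p-1/q)_+$. See Stein [St] and Fefferman [Fe] for $q=2$, and Seeger [Se].
- For $w\in A_p$, Choi, Lee, Seo and Woo [CLSW] proved the sufficient conditions
$$s>\frac dp\Big(R_w-1+\frac1{\Gamma_w}\Big)\ \text{ for }B,\qquad s>\frac{dR_w}p\ \text{ for }F\ \ (1<q<\infty),\tag{1.3}$$
and their analogues for general $\phi$. They showed that the first is sharp for $|x|^a$ on the line.
- Characterizations by *local averages* of differences are known in great generality (Hedberg–Netrusov [HN]). For $F$, that method gives the better sufficient condition $s>d(R_w/p-1/q)_+$.
- Muckenhoupt and Wheeden [MW] proved that $g^*_\lambda$ is bounded on $L^p(w)$ if $p>\max(1,2/\lambda)$ and $w\in A_{\min(p,\,p\lambda/2)}$. Sufficient conditions involving the doubling order appear in [AS, ST].

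I know of no earlier necessary and sufficient condition for either difference problem, or for $g_\lambda^*$ when $1<\lambda<2$. The literature other than [CLSW] is cited from memory.

### 1.3. New results

**Theorem 1.** *Let $w\in A_\infty$. For $q<\infty$, differences characterize $B$ if and only if*
$$\int_{\ell_Q/2\le|h|\le LT}\Phi(|h|)^q\,w(Q+h)^{q/p}\,\frac{dh}{|h|^d}\le C\,\Phi(\ell_Q)^q\,w(Q)^{q/p}\tag{B}$$
*for all admissible cubes $Q$. For $q=\infty$ the necessary and sufficient condition, also called (B), is*
$$\sum_{j\in J,\ 2^{-j}\le2|h|}\phi_j^{-p}\sup_{Q\in\mathcal Q_j}\frac{w(Q+h)}{w(Q)}\le C\,\Phi(|h|)^{-p}\qquad(0<|h|\le LT).$$

**Theorem 2.** *Let $w\in A_\infty$ and $\nu(Q)=\Phi(\ell_Q)|Q|^{-1/q}w(Q)^{1/p}$. Differences characterize $F$ if and only if the following condition (F) holds.*

- *If $p\le q$: for all admissible cubes $Q$,*
$$\sum_{n\ge0,\ 2^n\ell_Q\le T}\nu(2^nQ)^p\le C\nu(Q)^p.$$
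- *If $q<p$ and $1/\rho=1/q-1/p$: for all admissible dyadic cubes $R$,*
$$\sum_{Q\subseteq R,\ Q\text{ dyadic}}\nu(Q)^{-\rho}\le C\nu(R)^{-\rho}.$$

In both theorems, the condition already follows from the inequality $[f]_X\lesssim\|f\|_X$ on $C_c^\infty$.

**Theorem 3.** *In the homogeneous setting, let $p\le q<\infty$ and let $w$ be any tempered weight. Then $[f]_X\approx\|f\|_X$ on $\mathcal S$ if and only if (B), respectively (F), holds.*

For the Poisson integral $u$ of $f$, let
$$g_\lambda^*f(x)^2=\int_0^\infty\!\!\int_{\mathbb R^d}\Big(\frac t{t+|x-y|}\Big)^{\lambda d}|\nabla u(y,t)|^2\,t^{1-d}\,dy\,dt .$$

**Theorem 4.** *Let $\lambda>1$, $1<p<\infty$, and let $w$ be any weight. Then $g_\lambda^*$ is bounded on $L^p(w)$ if and only if $w\in A_p$ and the following holds.*

- *If $p\le2$: $\ \sum_{n\ge0}2^{-nd\lambda p/2}w(2^nQ)\le Cw(Q)$ for all cubes $Q$.*
- *If $p>2$: for all dyadic cubes $R$,*
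$$\sum_{Q\subseteq R,\ Q\text{ dyadic}}\Big(\frac{|Q|^{\lambda p/2}}{w(Q)}\Big)^{\frac2{p-2}}\le C\Big(\frac{|R|^{\lambda p/2}}{w(R)}\Big)^{\frac2{p-2}}.$$

I do not claim the sufficiency for $p\le2$ in Theorem 4 as new; compare [AS, ST].

For power smoothness the conditions give critical exponents. Let $d_w$ be the infimum of the numbers $a$ such that $w(R)/w(Q)\lesssim(\ell_R/\ell_Q)^a$ for admissible $Q\subset R$. Then $d\le d_w\le dR_w$.

**Corollary 5.** *Let $w\in A_\infty$ and $\phi(r)=r^s$, $0<s<L$.*

1. *For (B), the condition $s>\frac{d_w-d}p$ is necessary, and $s>\frac{d_w-d}p+d\big(\frac1{p\Gamma_w}-\frac1q\big)_+$ is sufficient. The two coincide when $q\le p\Gamma_w$.*
2. *For (F), the condition $s>d_w/p-d/q$ is necessary. It is sufficient when $p\le q$.*
3. *If $q<p$, then (F) holds exactly when*
$$s>s_F:=\lim_{n\to\infty}\frac1{n\rho}\log_2\ \sup_R\ 2^{-nd}\!\!\sum_{Q\in\mathcal Q_n(R)}\Big(\frac{\langle w\rangle_R}{\langle w\rangle_Q}\Big)^{\frac q{p-q}},$$
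*where $R$ runs over admissible dyadic cubes. Moreover $s_F\le d(R_w/p-1/q)_+$.*

Section 7 shows that $R_w$ and $\Gamma_w$ do not determine the answer. It also shows that (B), unlike (F), can hold *at* a positive critical exponent. Section 8 treats the question about initial data that motivated [CLSW].

Sections 2 and 3 adapt standard tools of Peetre, Nikol'skii and Frazier–Jawerth. There are two main new steps. Condition (B) forces different frequencies to be almost disjoint *in the translation variable* (§4.3). A stopping-time argument upgrades the packing condition (F) to a vector-valued inequality with exponential decay (Lemma 5.1).

## 2. Tools

In Sections 2–5, $w\in A_\infty$. We use only doubling except where (1.1) is cited. The letter $\varepsilon$ denotes a positive constant that may change. Put $A_k=\{2^{-k-1}<|h|\le2^{-k}\}$.

For independent random signs $\xi_i$ and $u\ge1$, conditional Jensen gives
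$$\mathbb E\Big|\sum_i\xi_iz_i\Big|^u\ge\max_i|z_i|^u.\tag{2.1}$$

**Lemma 2.1.** *If a finite or infinite positive sequence satisfies $\sum_{k\ge n}x_k\le Cx_n$ for all $n\ge0$, then $x_n\le C(1-1/C)^nx_0$.*

*Proof.* The tails satisfy $\Sigma_{n+1}=\Sigma_n-x_n\le(1-1/C)\Sigma_n$. ∎

Let $M_w$ be the maximal operator over cubes for the measure $w\,dx$. By the Fefferman–Stein theorem for doubling measures [GLY], it is bounded on $L^u(w;\ell^v)$ for $1<u<\infty$, $1<v\le\infty$. Hence $\mathcal Mg=(M_w|g|^{1/2})^2$, applied termwise, is bounded for both norms $|\!|\!|\cdot|\!|\!|_X$. By doubling there is $N$ such that, for every cube or ball $Q$ of diameter $r$,
$$\Big(\frac1{w(Q)}\int_Q|g|^{1/2}w\Big)^2\lesssim\Big(1+\frac{\operatorname{dist}(x,Q)}r\Big)^N\mathcal Mg(x).\tag{2.2}$$

**Lemma 2.2 (Peetre's inequality).** *If $g\in\mathcal S'$ has spectrum in $B(0,A2^j)$, then*
$$|\partial^\alpha g(x+y)|\lesssim_{A,\alpha}2^{j|\alpha|}(1+2^j|y|)^N\mathcal Mg(x).$$

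*Proof.* Rescale to $j=0$ and assume $\mathcal Mg(x)<\infty$. Write $u_K^*(z)=\sup_y|u(z+y)|(1+|y|)^{-K}$. Since $g=g*\eta$ for a fixed Schwartz function $\eta$, we have $(\partial^\alpha g)^*_K\lesssim_K g^*_K$. So it suffices to treat $\alpha=0$.

For $r\le1$, let $a_r(z)$ be the left side of (2.2) for $B(z,r)$. Then $|g(z)|\le a_r(z)+r\sup_{B(z,r)}|\nabla g|$. If $g_K^*$ is finite, a small $r=r(K)$ therefore gives $g_K^*\le2(a_r)_K^*$. When also $K\ge N$, (2.2) yields
$$|g(x+y)|\le C_K(1+|y|)^N\mathcal Mg(x).$$
Since $g$ has polynomial growth, this holds for some $K$. It shows that $g_N^*$ is finite, so we may take $K=N$. ∎

A different choice of $\chi$ gives $|P_j'f|\lesssim\sum_{|k-j|\le C}\mathcal MP_kf$, and hence an equivalent norm.

**Lemma 2.3.** *Property (a) always holds.*

*Proof.* Take an even $\zeta$ with $\hat\zeta\in C_c^\infty$ equal to $1$ near $0$. We may use $\chi=\sum_{i=1}^L(-1)^{i+1}\binom Lii^{-d}\zeta(\cdot/i)$. Then
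$$f-\chi_j*f=(-1)^L\int\zeta_j(h)\Delta_h^Lf\,dh .$$
It suffices to bound $|\!|\!|(\phi_je_j)|\!|\!|_X$, where $e_j=\int|\zeta_j(h)||\Delta_h^Lf|\,dh$.

Let $u_k=\phi_k\int_{A_k}|\Delta_h^Lf|\,d\sigma$ for $k\in J$. The Hölder and Minkowski inequalities give $|\!|\!|(u_k)|\!|\!|_X\lesssim[f]_X$. The region $|h|\le T$ contributes at most $C\sum_k2^{-|j-k|}u_k$ to $\phi_je_j$. This settles the homogeneous case.

In the inhomogeneous case, the region $|h|>1$ contributes at most
$$C2^{-j}\Big(|f(x)|+\int|f(x+y)|(1+|y|)^{-N-d-1}dy\Big).\tag{2.3}$$
Put $U=|f|+\int_{|h|\le1}|\Delta_h^Lf|\,dh$, so that $\|U\|_{L^p(w)}\lesssim\|f\|_X^\Delta$. Let $B_0$ be a ball of diameter $1$, and let $\Lambda$ be a large multiple of $(w(B_0)^{-1}\int_{B_0}U^{1/2}w)^2$. By Chebyshev's inequality and (1.1), the set $E=\{x\in B_0:U(x)\le\Lambda\}$ satisfies $|B_0\setminus E|\le|B_0|/(2L^{d+1})$.

Fix $y\in B_0$. For $0\le i<L$, the map $x\mapsto x+i(y-x)/L$ sends $B_0$ into itself with Jacobian at least $L^{-d}$. So for at least half of the points $x\in B_0$, all $L$ images lie in $E$. Therefore
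$$|f(y)|\le2^L\Lambda+\frac2{|B_0|}\int_E|\Delta^L_{(y-x)/L}f(x)|\,dx .$$
Integrating in $y$ gives $\int_{B_0}|f|\lesssim\Lambda$. By (2.2), the quantity (2.3) is at most $C2^{-j}(U+\mathcal MU)(x)$, which finishes the proof. ∎

**Test functions.** Fix an integer $M\ge N+d+L$ and a nonzero $\psi\in C_c^\infty((0,1)^d)$ whose moments of order less than $M$ vanish. For $Q=x_Q+[0,\ell_Q)^d$, let $\psi_Q=\psi((\cdot-x_Q)/\ell_Q)$. Then $|\psi_Q|\gtrsim1$ on a subcube $Q'$ of fixed relative size. If $|h|>\operatorname{diam}Q$, at most one of the points $x+ih$ lies in $Q$, so
$$|\Delta_h^L\psi_Q(x)|\ge|\psi_Q(x+ih)|\qquad(0\le i\le L).\tag{2.4}$$

**Lemma 2.4.** *For finite sums over admissible dyadic cubes,*
$$\Big\|\sum_Qc_Q\psi_Q\Big\|_X\lesssim\Big|\!\Big|\!\Big|\Big(\phi_j\sum_{Q\in\mathcal Q_j}|c_Q|1_Q\Big)_j\Big|\!\Big|\!\Big|_X .$$

*Proof.* For $Q\in\mathcal Q_j$, Taylor's formula and the vanishing moments give the standard estimate
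$$|P_k\psi_Q(x)|\lesssim2^{-M|j-k|}(1+2^{\min(j,k)}|x-x_Q|)^{-M}.$$
Let $g_j=\sum_{Q\in\mathcal Q_j}|c_Q|1_Q$. By (2.2), $|c_Q|\lesssim(1+2^j|x-x_Q|)^N\mathcal Mg_j(x)$. Summing over $Q\in\mathcal Q_j$ gives
$$\Big|P_k\sum_{Q\in\mathcal Q_j}c_Q\psi_Q\Big|\lesssim2^{-(M-N-d)|j-k|}\mathcal Mg_j.$$
Now use (1.2) and Young's inequality. ∎

## 3. Reduction of property (b)

Let $f\in\mathcal S'$ with $\|f\|_X<\infty$. Put
$$f_j=P_jf,\qquad a_Q=\sup_Q|f_j|\quad(Q\in\mathcal Q_j),\qquad F_j=\sum_{Q\in\mathcal Q_j}a_Q1_Q .$$
Lemma 2.2 gives $F_j\lesssim\mathcal Mf_j$, so $|\!|\!|(\phi_jF_j)|\!|\!|_X\lesssim\|f\|_X$. Define
$$V_i(x,h)=\sum_{j\in J,\ 2^j|h|\ge1}F_j(x+ih),\qquad1\le i\le L.$$
Let $[V_i]_X$ be defined like $[f]_X$, with $V_i(x,h)$ in place of $\Delta_h^Lf(x)$.

**Lemma 3.1.** *Property (b) follows from the two estimates*
$$[V_i]_X\lesssim\|f\|_X,\tag{3.1}$$
$$\int_RF_j\,dx\lesssim2^{-\varepsilon j}w(R)^{-1/p}\|f\|_X\qquad(R\in\mathcal Q_0,\ j\ge0).\tag{3.2}$$

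*Proof.* By doubling, $w(R)^{-1}$ grows at most polynomially in the position of $R$. So (3.2) shows that $\sum_{j\ge0}f_j$ converges absolutely a.e. and in $L^1((1+|x|)^{-K}dx)$ for some $K$. In the inhomogeneous setting its sum is $f$, and $\|f\|_{L^p(w)}\lesssim\sum_j\phi_j^{-1}\|f\|_X\lesssim\|f\|_X$.

In the homogeneous setting, $\inf_{[0,1]^d}\mathcal Mf_j\le C_f\phi_j^{-1}$. For $j<0$, Lemma 2.2 and (1.2) then give $|\nabla^Lf_j(y)|\le C_f2^{\varepsilon j}(1+|y|)^N$. Let $\pi_j$ be the Taylor polynomial of $f_j$ at $0$ of degree $L-1$. Then
$$\sum_{j\ge0}f_j+\sum_{j<0}(f_j-\pi_j)$$
is a tempered function with the same Littlewood–Paley pieces as $f$. It therefore equals $f-\pi$ for a polynomial $\pi$.

In both settings, for each $h$ we have $\Delta_h^L(f-\pi)=\sum_j\Delta_h^Lf_j$ a.e. If $\chi_j*f\to0$ pointwise as $j\to-\infty$, this also holds with $\pi=0$. By Lemma 2.2,
$$\sum_j|\Delta_h^Lf_j(x)|\lesssim\sum_j\min(1,2^j|h|)^L\mathcal Mf_j(x)+\sum_{i=1}^LV_i(x,h).$$
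On $A_k$ we have $\Phi(|h|)\min(1,2^j|h|)^L\lesssim2^{-\varepsilon|j-k|}\phi_j$. Young's inequality handles the first sum, and (3.1) handles the second. ∎

## 4. Proof of Theorem 1

Put $t=q/p$ and $\Omega_j=\{2^{-j-1}\le|h|\le LT\}$. For $Q\in\mathcal Q_j$ define
$$K_Q(h)=\frac{\Phi(|h|)^pw(Q+h)}{\phi_j^p\,w(Q)}1_{\Omega_j}(h),\qquad m(Q)=\phi_j^p\langle w\rangle_Q .$$
By doubling, it is enough to test (B) on admissible dyadic cubes. Thus (B) says
$$\sup_Q\|K_Q\|_{L^t(\sigma)}<\infty\quad(q<\infty),\qquad\sup_h\sum_{j\in J}\sup_{Q\in\mathcal Q_j}K_Q(h)<\infty\quad(q=\infty).$$
In either case the range $|h|\le L\sqrt d\,\ell_Q$ contributes $O(1)$, again by doubling.

### 4.1. Necessity

Let $q<\infty$. By (2.4) and doubling, $\|\Delta_h^L\psi_Q\|^p_{L^p(w)}\gtrsim w(Q-Lh)$ when $|h|>\operatorname{diam}Q$. By Lemma 2.4, $\|\psi_Q\|_B\lesssim\Phi(\ell_Q)w(Q)^{1/p}$. The substitution $h'=-Lh$ gives (B).

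Let $q=\infty$ and fix $0<|h|\le LT$. Take finitely many $j\in J$ with $|h|>L\sqrt d\,2^{-j}$, all in one residue class modulo a large fixed integer. For each, choose a cube $Q_j\in\mathcal Q_j$. Put $c_j=\phi_j^{-1}w(Q_j)^{-1/p}$ and $f=\sum\xi_jc_j\psi_{Q_j}$. Then $\|f\|_B\lesssim1$ by Lemma 2.4.

The sets $E_j=Q_j'\setminus\bigcup_{i>j}Q_i$ are disjoint, and $|E_j|\gtrsim|Q_j|$ if the modulus is large enough. By (2.1), (2.4) and (1.1),
$$1\gtrsim\Phi(|h|)^p\,\mathbb E\|\Delta^L_{-h/L}f\|_{L^p(w)}^p\gtrsim\Phi(|h|)^p\sum_jc_j^pw(E_j+h)\gtrsim\sum_jK_{Q_j}(h).$$
Take suprema over all choices and sum over the residue classes. This gives (B).

### 4.2. A decay estimate

**Lemma 4.1.** *Let $Q\in\mathcal Q_j$, $Q\subseteq R\in\mathcal Q_k$ and $0<u\le1$. Then $\|K_Q\|_{L^u(A_k,\sigma)}\lesssim m(R)/m(Q)$. The reverse inequality holds if $A_k\subset\Omega_j$.*

*Proof.* Fubini's theorem and doubling give
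$$\int_{A_k}w(Q+h)\,dh=\int_Qw(x+A_k)\,dx\approx|Q|\,w(R).$$
This proves the case $u=1$. For $u<1$, the upper bound follows by Hölder's inequality. For the lower bound, the reverse Minkowski inequality gives
$$\|w(Q+\cdot)\|_{L^u(A_k,\sigma)}\ge\int_Q\|w(x+\cdot)\|_{L^u(A_k,\sigma)}\,dx .$$
By (1.1), $w\gtrsim\langle w\rangle_R$ on at least half of $x+A_k$. So the right side is $\gtrsim|Q|\langle w\rangle_R$. ∎

**Lemma 4.2.** *Condition (B) implies, for admissible dyadic $Q$,*
$$m(Q^{(n)})\lesssim2^{-\varepsilon n}m(Q)\qquad\text{whenever }2^n\ell_Q\le2LT.\tag{4.1}$$

*Proof.* By doubling it suffices to treat admissible $Q^{(n)}$. If $q<\infty$, Lemma 4.1 with $u=\min(t,1)$ gives $\sum_{R\supseteq Q}m(R)^t\lesssim m(Q)^t$, summed over admissible $R$. If $q=\infty$, integrating (B) over $A_k$ gives $\sum_{j\ge k}m(Q_j)^{-1}\lesssim m(Q_k)^{-1}$ for every nested chain $Q_j\in\mathcal Q_j$. In both cases apply Lemma 2.1. ∎

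### 4.3. Sufficiency

Let $\alpha_j=\phi_j\|F_j\|_{L^p(w)}$, so that $\|\alpha\|_{\ell^q}\lesssim\|f\|_B$. For $R\in\mathcal Q_0$, (4.1) gives
$$\int_RF_j^p\,dx=\sum_{Q\in\mathcal Q_j(R)}\frac{\phi_j^pa_Q^pw(Q)}{m(Q)}\lesssim2^{-\varepsilon j}\frac{\alpha_j^p}{m(R)}.$$
This proves (3.2).

Substitute $h'=-ih$ in $[V_i]_B$. Then (3.1) reduces to showing that
$$W(h)=\Phi(|h|)\Big\|\sum_{2^j|h|\ge1}F_j(\cdot-h)\Big\|_{L^p(w)}$$
has norm $\lesssim\|\alpha\|_{\ell^q}$ in $L^q(|h|\le LT,\sigma)$.

Discard the indices with $F_j=0$, and form the convex combinations
$$G_j=\sum_{Q\in\mathcal Q_j}\frac{a_Q^pw(Q)}{\|F_j\|^p_{L^p(w)}}K_Q .$$
The triangle inequality gives $W\le\sum_j\alpha_jG_j^{1/p}$.

**Case $q\le p$.** We have $G_j=0$ a.e. on $A_k$ when $j<k$. Lemma 4.1 and (4.1) give
$$\Big\|\sum_j\alpha_jG_j^{1/p}\Big\|_{L^q(A_k,\sigma)}\lesssim\sum_{j\ge k}2^{-\varepsilon(j-k)}\alpha_j.$$
Young's inequality finishes this case. The same two results show that (4.1) is equivalent to (B) when $q\le p$.

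**Case $p<q<\infty$.** Now $1<t<\infty$, and (B) gives $\|G_j\|_{L^t(\sigma)}\lesssim1$. There need not be any decay over the annuli $A_k$. Instead we prove
$$\int G_i^{\,t-1}G_j\,d\sigma\lesssim2^{-\varepsilon(j-i)}\qquad(i\le j).\tag{4.2}$$

Put $H(h)=G_i(h)^{t-1}\Phi(|h|)^p|h|^{-d}$. This function vanishes off $\Omega_i$. By doubling, $H(h)\approx H(h')$ whenever $h,h'\in\Omega_i$ and $|h-h'|\le2^{-i}$. Also $|\Omega_i\cap B(h,2^{-i})|\gtrsim2^{-id}$ for $h\in\Omega_i$. Hence
$$H(h)\lesssim2^{id}\int_{B(h,2^{-i})}H(h')\,dh'.$$
Let $Q\in\mathcal Q_j$ have ancestor $R\in\mathcal Q_i$. Then
$$\int_{B(h',2^{-i})}w(Q+h)\,dh\le|Q|\,w(3R+h')\lesssim|Q|\,w(R+h').$$
By Fubini's theorem,
$$\int H(h)\,w(Q+h)\,dh\lesssim\frac{|Q|}{|R|}\int H(h')\,w(R+h')\,dh'.$$
Divide by $\phi_j^pw(Q)$, and use Hölder's inequality, (B) for $R$, and (4.1):
$$\int G_i^{\,t-1}K_Q\,d\sigma\lesssim\frac{m(R)}{m(Q)}\int G_i^{\,t-1}K_R\,d\sigma\lesssim2^{-\varepsilon(j-i)}.$$
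Averaging over $Q$ proves (4.2).

The function $\theta\mapsto\int G_i^{t(1-\theta)}G_j^{t\theta}d\sigma$ is log-convex and uniformly bounded on $(0,1)$. By (4.2) it is exponentially small at $\theta=1/t$, and hence also at $\theta=1/2$. With $g_j=G_j^{1/p}$, this says
$$\|g_j\|_{L^q(\sigma)}\lesssim1,\qquad\int(g_ig_j)^{q/2}d\sigma\lesssim2^{-\varepsilon|i-j|}.$$

We finish with a standard expansion. Fix an integer $n\ge q$; note that $n\ge2$. Then
$$\Big(\sum_j\alpha_jg_j\Big)^q\le\Big(\sum_j(\alpha_jg_j)^{q/n}\Big)^n\le n!\sum_{j_1\le\dots\le j_n}\prod_{l=1}^n(\alpha_{j_l}g_{j_l})^{q/n}.$$
Integrate, and apply Hölder's inequality with $g_{j_1}g_{j_n}$ kept together. Using also the arithmetic–geometric mean inequality, we get
$$\int\Big(\sum_j\alpha_jg_j\Big)^qd\sigma\lesssim\sum_{j_1\le\dots\le j_n}2^{-\varepsilon(j_n-j_1)}\sum_{l=1}^n\alpha_{j_l}^q\lesssim\sum_j\alpha_j^q .$$

**Case $q=\infty$.** Normalize so that $\alpha_j\le1$, and fix $h$. Put
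$$v=w(\cdot+h),\qquad\gamma_j=\sup_{Q\in\mathcal Q_j}\frac{v(Q)}{w(Q)},\qquad E_n=\{2^n<v/w\le2^{n+1}\}\quad(n\in\mathbb Z).$$
For $Q\in\mathcal Q_j$ we have $v(E_n\cap Q)\le2^{n+1}w(Q)$. We also have $w(E_n\cap Q)\le2^{-n}\gamma_jw(Q)$. Applying (1.1) to $w$ and to $v$, the latter gives
$$v(E_n\cap Q)\lesssim(2^{-n}\gamma_j)^{\delta^2}\gamma_jw(Q).$$
Let $I_l=\{j\in J:2^j|h|\ge1,\ 2^l<\gamma_j\le2^{l+1}\}$. The two bounds for $v(E_n\cap Q)$ yield
$$\|F_j1_{E_n}\|_{L^p(v)}\lesssim2^{-\varepsilon|n-l|}\,2^{l/p}\phi_j^{-1}\qquad(j\in I_l).$$
By (1.2), $\sum_{j\in I_l}\phi_j^{-1}$ is comparable to its first term. Young's inequality in $n$, followed by (B), therefore gives
$$\Big\|\sum_{2^j|h|\ge1}F_j\Big\|_{L^p(v)}^p\lesssim\sum_l2^l\sum_{j\in I_l}\phi_j^{-p}\le\sum_{2^j|h|\ge1}\gamma_j\phi_j^{-p}\lesssim\Phi(|h|)^{-p}.$$
Thus $W(h)\lesssim1$. Together with Lemmas 2.3 and 3.1, this proves Theorem 1. ∎

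## 5. Proof of Theorem 2

Put $\kappa(Q)=\Phi(\ell_Q)|Q|^{-1/q}$, so that $\nu(Q)=\kappa(Q)w(Q)^{1/p}$. For nonnegative sequences $b$ indexed by admissible dyadic cubes, define
$$\|b\|=\big\|\,\|(b_Q1_Q)_Q\|_{\ell^q}\big\|_{L^p(w)},\qquad(S_nb)_R=\Big\|\Big(\frac{\kappa(R)}{\kappa(Q)}b_Q\Big)_{Q\in\mathcal Q_n(R)}\Big\|_{\ell^q}.$$
Note that $S_nS_k=S_{n+k}$. By doubling, (F) is unchanged if $T$ is replaced by $cT$ for a fixed $c>0$. In its first case, we may also use dyadic cubes $Q$ and replace $2^nQ$ by $Q^{(n)}$.

**Lemma 5.1.** *Condition (F) implies $\|S_nb\|\lesssim2^{-\varepsilon n}\|b\|$.*

*Proof for $p\le q$.* Lemma 2.1 gives $\nu(R)\lesssim2^{-\varepsilon n}\nu(Q)$ for $Q\in\mathcal Q_n(R)$. By doubling, for some $p_0<p$ close to $p$,
$$\kappa(R)/\kappa(Q)\lesssim2^{-\varepsilon n/2}\big(w(Q)/w(R)\big)^{1/p_0}.$$
Since $p_0<q$, for $R\in\mathcal Q_k$ we get
$$(S_nb)_R\lesssim2^{-\varepsilon n/2}\inf_R\Big(M_w\sum_{Q\in\mathcal Q_{k+n}}b_Q^{p_0}1_Q\Big)^{1/p_0}.$$
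Apply the Fefferman–Stein inequality in $L^{p/p_0}(w;\ell^{q/p_0})$.

*Proof for $q<p$.* Let $r=(p/q)'=\rho/q$, and put
$$\tau(R,Q)=\frac{\Phi(\ell_R)^q\langle w\rangle_R}{\Phi(\ell_Q)^q\langle w\rangle_Q}.$$
Then $\tau(R,Q)^r\,w(Q)/w(R)=(\nu(R)/\nu(Q))^\rho$. By (F), Lemma 2.1 applies to $x_k=\sum_{Q\in\mathcal Q_k(R)}\nu(Q)^{-\rho}$. It gives
$$\sum_{Q\in\mathcal Q_k(R)}\tau(R,Q)^rw(Q)\lesssim2^{-\varepsilon k}w(R).\tag{5.1}$$

By monotone convergence we may take $b$ finitely supported. Let $g\ge0$ with $\|g\|_{L^r(w)}=1$, and write $g_R=w(R)^{-1}\int_Rgw$. Then
$$\int\sum_R(S_nb)_R^q1_R\,gw=\sum_Qb_Q^qw(Q)\,\tau(Q^{(n)},Q)\,g_{Q^{(n)}}\le\|b\|^q\|H\|_{L^r(w)},$$
where
$$H=\sup_Q\tau(Q^{(n)},Q)\,g_{Q^{(n)}}1_Q .$$
Here $Q$ runs over the cubes with $b_Q\neq0$ and $Q^{(n)}$ admissible. By duality it suffices to prove $\|H\|_{L^r(w)}\lesssim2^{-\varepsilon n}$.

Choose $k_0\in J$ so that all these $Q^{(n)}$ have side at most $2^{-k_0}$. Declare the cubes of $\mathcal Q_{k_0}$ to be *stopping cubes*. Inside a stopping cube $P$, the next stopping cubes are the maximal dyadic $P'$ with
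$$\langle w\rangle_{P'}/\langle w\rangle_P\notin[\Lambda^{-1},\Lambda].$$
Those with small average have total $w$-measure at most $w(P)/\Lambda$. Those with large average have total Lebesgue measure at most $|P|/\Lambda$. By (1.1), for a large fixed $\Lambda$ they together cover at most half of the $w$-measure of $P$. The uncovered parts of the stopping cubes are disjoint, so
$$\sum_{P\text{ stopping}}w(P)\inf_P(M_wg)^r\le2\|M_wg\|^r_{L^r(w)}\lesssim1.\tag{5.2}$$

Consider $Q$ and $R=Q^{(n)}$. If no stopping cube $P$ satisfies $Q\subseteq P\subsetneq R$, then $\langle w\rangle_R\le\Lambda^2\langle w\rangle_Q$. In that case $\tau(R,Q)\lesssim2^{-\varepsilon n}$ by (1.2).

Otherwise let $P$ be the largest such stopping cube, say $Q\in\mathcal Q_k(P)$ with $k<n$. The parent of $P$ has the same smallest stopping ancestor as $R$. By doubling, $\langle w\rangle_R\lesssim\langle w\rangle_P$. Hence
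$$\tau(R,Q)=\tau(R,P)\tau(P,Q)\lesssim2^{-\varepsilon(n-k)}\tau(P,Q),\qquad g_R\le\inf_PM_wg .$$
Combining the two cases,
$$H^r\lesssim2^{-\varepsilon n}(M_wg)^r+\sum_{P\text{ stopping}}\inf_P(M_wg)^r\sum_{k<n}2^{-\varepsilon(n-k)}\sum_{Q\in\mathcal Q_k(P)}\tau(P,Q)^r1_Q .$$
By (5.1) and (5.2), $\int H^rw\lesssim(n+1)2^{-\varepsilon n}$. ∎

For the converse, call a dyadic cube *small* if $5\sqrt d\,\ell_Q\le T$. For small $Q$ put
$$k_Q=\sup_{R\supseteq Q,\ R\text{ small}}\frac{\kappa(R)}{\kappa(Q)}1_R .$$

**Lemma 5.2.** *Condition (F) follows from the following estimate.*

- *If $p\le q$: $\ \|k_Q\|_{L^p(w)}\lesssim w(Q)^{1/p}$ for all small $Q$.*
- *If $q<p$: $\ \|(\sum_Qb_Q^qk_Q^q)^{1/q}\|_{L^p(w)}\lesssim\|b\|$ for every $b$ supported on finitely many small cubes of one generation.*

*Proof.* Let $p\le q$. The sets $Q^{(n)}\setminus Q^{(n-1)}$ are disjoint and have $w$-measure comparable to $w(Q^{(n)})$. So the hypothesis gives $\sum_{R\supseteq Q,\ R\text{ small}}\nu(R)^p\lesssim\nu(Q)^p$, which is (F).

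Let $q<p$, and restrict all sequences to small cubes. Since $\kappa$ decays geometrically along ancestors,
$$\sum_Qb_Q^qk_Q^q\gtrsim\sum_{n\ge0}\sum_R(S_nb)_R^q1_R .$$
Raising this to the power $p/q>1$ and integrating gives $\sum_n\|S_nb\|^p\le C\|b\|^p$.

We now use the Datko–Pazy argument from semigroup theory. Each $S_kb$ again lives on one generation, so $\|S_nb\|^p\le C\|S_kb\|^p$ for $k\le n$. Summing in $k$ gives
$$(n+1)\|S_nb\|^p\le C^2\|b\|^p.$$
Apply this to sequences supported on $\mathcal Q_n(R)$. The converse of Hölder's inequality yields
$$\theta_n:=\sup_{R\text{ small}}\ \sum_{Q\in\mathcal Q_n(R)}\Big(\frac{\nu(R)}{\nu(Q)}\Big)^\rho\le\Big(\frac{C^2}{n+1}\Big)^{\rho/p}.$$
Since $\theta_{n+k}\le\theta_n\theta_k$, the sequence $\theta_n$ decays exponentially. Summing over $n$ gives (F). ∎

**Sufficiency in Theorem 2.** Take $b_Q=\Phi(\ell_Q)a_Q$. Then $\|b\|\lesssim\|f\|_F$ and
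$$(S_nb)_R=\kappa(R)\|F_{k+n}\|_{L^q(R,dx)}\qquad(R\in\mathcal Q_k).$$
With $k=0$, Lemma 5.1 gives (3.2).

For $h\in A_k$ we have $V_i(x,h)\le\sum_{n\ge0}F_{k+n}(x+ih)$. Only boundedly many $R\in\mathcal Q_k$ meet $B(x,L2^{-k})$. So (2.2) gives
$$\|\Phi(|h|)F_{k+n}(x+ih)\|_{L^q(A_k,\sigma)}\lesssim\mathcal M\Big(\sum_{R\in\mathcal Q_k}(S_nb)_R1_R\Big)(x).$$
Hence $[V_i]_F\lesssim\sum_n\|S_nb\|\lesssim\|f\|_F$. This is (3.1), and Lemmas 2.3 and 3.1 apply.

**Necessity in Theorem 2.** We claim that for small cubes $Q\subseteq R$ and $x\in R$,
$$\|\Delta_h^L\psi_Q(x)\|_{L^q(|h|<5\sqrt d\,\ell_R,\ dh)}\gtrsim|Q|^{1/q}.\tag{5.3}$$
Rescale so that $Q=[0,1)^d$. If $\operatorname{dist}(x,Q)>\sqrt d$, apply (2.4) for $h\in Q-x$.

The remaining points $x$ lie in a compact set. By continuity it suffices to show, for each of them, that $\Delta_h^L\psi(x)\ne0$ for some $|h|<5\sqrt d$. Choose $y$ with $\psi(y)\neq0$ and $|y-x|$ nearly maximal, and put $h=y-x$. Then
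$$|\Delta_h^L\psi(x)|=|\psi(x)-L\psi(y)|,\qquad|\Delta_{2h}^L\psi(x)|=|\psi(x)|.$$
These cannot both vanish, which proves (5.3).

By (5.3), $D\psi_Q\gtrsim\Phi(\ell_Q)k_Q$. If $p\le q$, testing with $f=\psi_Q$ and using Lemma 2.4 gives the hypothesis of Lemma 5.2.

If $q<p$, take $f=\phi_j^{-1}\sum_{Q\in\mathcal Q_j}\xi_Qb_Q\psi_Q$, so that $\|f\|_F\lesssim\|b\|$. For fixed $(x,h)$, at most $L+1$ of the numbers $\Delta_h^L\psi_Q(x)$ are nonzero. Hence (2.1) gives
$$\mathbb E(Df)^q\gtrsim\sum_Qb_Q^qk_Q^q.$$
Since $\mathbb E(Df)^p\ge(\mathbb E(Df)^q)^{p/q}$, the hypothesis of Lemma 5.2 follows again. ∎

## 6. Arbitrary weights

**Proof of Theorem 3.** In the homogeneous setting with $p\le q<\infty$, the proofs above never use (1.1). It therefore suffices to show that each side of the asserted equivalence forces $w$ to be doubling.

For (F), use the term $n=1$. For (B), Hölder's inequality gives
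$$\int_{\ell_Q/2\le|h|\le2\sqrt d\,\ell_Q}w(Q+h)\,dh\lesssim|Q|\,w(Q).$$
By Fubini's theorem the left side is at least $\frac12|Q|\,w(2Q\setminus Q)$. So $w$ is doubling.

Now assume $[f]_X\lesssim\|f\|_X$ on $\mathcal S$. Fix a nonzero $\eta$ with $\hat\eta\in C_c^\infty(\mathbb R^d\setminus\{0\})$, and test on $\eta(2^j(\cdot-x_0))$. After rescaling $w$ and $\phi$, we may assume $j=0$, $x_0=0$ and $\phi(1)=1$. The constants below are independent of $j$ and $x_0$.

Let $|\eta|\ge c>0$ on a ball $B_0$. If $A$ is large, $|x|\ge A$ and $x+h\in B_0$, then all other points $x+ih$ are far from the origin. So $|\Delta_h^L\eta(x)|\ge c/2$. Put $a=Lp+d+1$. Since $p\le q$, Hölder's inequality in $h$ gives, in either scale,
$$[\eta]_X^p\gtrsim\int\!\!\int_{|h|\ge1}|\Delta_h^L\eta(x)|^p|h|^{-a}\,dh\,w(x)\,dx\gtrsim\int_{|x|\ge A}|x|^{-a}w .$$
Only finitely many $P_k\eta$ are nonzero. So, for a large fixed $K>a$,
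$$\|\eta\|_X^p\lesssim\int(1+|x|)^{-K}w<\infty.$$
For a large fixed $A'\ge A$, the part $|x|\ge A'$ of this integral can be absorbed. We obtain $\int_{|x|\ge A'}|x|^{-a}w\lesssim w(B(0,A'))$, and hence $w(B(0,2A'))\lesssim w(B(0,A'))$. Undoing the scaling shows that $w$ is doubling. ∎

**Proof of Theorem 4.** The stated conditions are (F) in the homogeneous setting with $q=2$ and $\phi(r)=r^{d(\lambda-1)/2}$. For these choices $\kappa(Q)=|Q|^{-\lambda/2}$.

*Sufficiency.* Let $b_Q^2=\iint_{Q\times(\ell_Q/2,\ell_Q]}|\nabla u|^2t^{1-d}\,dy\,dt$. Then $(\sum b_Q^21_Q)^{1/2}$ is dominated by a Lusin area integral of fixed aperture. The area integral is bounded on $L^p(w)$ for $w\in A_p$ [GW], so $\|b\|\lesssim\|f\|_{L^p(w)}$. Moreover,
$$(1+|x-x_Q|/\ell_Q)^{-\lambda d}\lesssim\sum_{n\ge0}2^{-n\lambda d}1_{3Q^{(n)}}(x).$$
Hence $(g_\lambda^*f)^2\lesssim\sum_n\sum_R(S_nb)_R^21_{3R}$. By (2.2) and Lemma 5.1,
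$$\|g_\lambda^*f\|_{L^p(w)}\lesssim\sum_n\|S_nb\|\lesssim\|f\|_{L^p(w)}.$$

*Necessity.* The $t$-derivative of the Poisson kernel is $c(|z|^2-dt^2)(t^2+|z|^2)^{-(d+3)/2}$. Let $f\ge0$ be bounded and supported in $Q$. Then $|\partial_tu|\gtrsim\langle f\rangle_Q/\ell_Q$ on $Q\times(2\ell_Q,4\ell_Q)$, so
$$g_\lambda^*f(x)\gtrsim\langle f\rangle_Q\,(1+|x-x_Q|/\ell_Q)^{-\lambda d/2}.$$
Boundedness therefore gives $\langle f\rangle_Q^pw(Q)\lesssim\int f^pw$. Taking $f=(w+\eta)^{-1/(p-1)}1_Q$ and letting $\eta\downarrow0$ shows $w\in A_p$.

The same lower bound gives $g_\lambda^*1_Q\gtrsim k_Q$. For $p\le2$, Lemma 5.2 applies at once. For $p>2$, take $f=\sum_{Q\in\mathcal Q_j}\xi_Qb_Q1_Q$. Then $\|f\|_{L^p(w)}=\|b\|$ and $\mathbb E(g_\lambda^*f)^2\gtrsim\sum b_Q^2k_Q^2$. Jensen's inequality and Lemma 5.2 finish the proof. ∎

## 7. Critical exponents and examples

**Proof of Corollary 5.** (1) Estimate (4.1) is equivalent to $d_w<d+sp$. This gives necessity, and also sufficiency for $q\le p$.

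Let $t=q/p>1$, and take a finite $\gamma\in(1,t]$ with $w\in RH_\gamma$. Let $R=Q^{(n)}\in\mathcal Q_k$. By Minkowski's inequality, the $L^\gamma$ mean of $h\mapsto w(Q+h)$ over $[-2^{-k},2^{-k}]^d$ is $\lesssim|Q|\langle w\rangle_R$. This function is comparable to a constant on each cube of side $\ell_Q$. The inclusion $\ell^\gamma\subset\ell^t$ thus gives
$$\|K_Q\|_{L^t(A_k,\sigma)}\lesssim2^{nd(1/\gamma-1/t)}\,m(R)/m(Q),$$
with a pointwise bound if $t=\infty$. For $\gamma$ close to $\min(t,\Gamma_w)$, the hypothesis makes this exponentially small in $n$. Condition (B) follows.

(2) The estimate $\nu(Q^{(n)})\lesssim2^{-\varepsilon n}\nu(Q)$ is equivalent to $s>d_w/p-d/q$. It follows from (F), by Lemma 2.1 or (5.1). It implies (F) when $p\le q$.

(3) Let $Z_n$ be the supremum in the definition of $s_F$. It is submultiplicative, so the limit exists. By (5.1), condition (F) is equivalent to exponential decay of $2^{-ns\rho}Z_n$, that is, to $s>s_F$.

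Finally, let $w\in A_r$ with $r\ge p/q$. Jensen's inequality gives $\sum_{Q\in\mathcal Q_n(R)}(\langle w\rangle_R/\langle w\rangle_Q)^{1/(r-1)}\lesssim2^{nd}$. Since $q/(p-q)\ge1/(r-1)$, we get $Z_n\lesssim2^{nd((r-1)q/(p-q)-1)}$. Thus $s_F\le d(r/p-1/q)$. ∎

The sufficient conditions remain valid for every $\phi$ satisfying (1.2) and $\phi(\lambda r)\gtrsim\lambda^s\phi(r)$ for $\lambda\ge1$. In particular they contain (1.3).

**Example 1: the Besov endpoint can be attained.** Let $w=|x|^a|x-e|^{-b}$, where $|e|=1/2$, $a\ge0$ and $0<b<d$. For a cube with centre $x$ and side $\ell$,
$$\langle w^u\rangle_Q\approx(\ell+|x|)^{au}(\ell+|x-e|)^{-bu}\qquad(au>-d,\ bu<d).$$
So $d_w=d+a$, $R_w=1+a/d$ and $\Gamma_w=d/b$. Condition (B) holds exactly when
$$\begin{cases}s>a/p,&q\le dp/b,\\ s\ge(a+b)/p-d/q,&dp/b<q<\infty,\\ s>(a+b)/p,&q=\infty.\end{cases}$$

The first line, and sufficiency in the third, follow from Corollary 5. For necessity in the last two lines, take $Q$ at the origin and $|h-e|\le\ell$. There $K_Q(h)\approx\ell^{sp-a-b}$.

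For sufficiency in the second line, use
$$\frac{w(Q+h)}{w(Q)}\lesssim\Big(\frac{|h|}\ell\Big)^a\Big(\frac{\ell+|x-e|}{\ell+|x+h-e|}\Big)^b\qquad(|h|\ge\ell/2).$$
Put $r=|x-e|$. The last factor is bounded unless $r/2\le|h|\le2r$. Outside this annulus, $\int K_Q^t\,d\sigma$ is bounded because $s>a/p$. The annulus matters only if $r\ge\ell/4$, and it contributes $O((r/\ell)^{(a+b)t-d-sq})=O(1)$.

This example also shows that $\frac dp(R_w-1)+d\big(\frac1{p\Gamma_w}-\frac1q\big)_+$ is the best threshold expressible through $R_w$ and $\Gamma_w$.

**Example 2: Muckenhoupt indices do not determine the answer.** For $y\in\mathbb R$, let $n(y)$ be the largest $k\ge0$ such that the ternary digits of the fractional part of $y$ in positions $1^2,\dots,k^2$ all equal $1$. For $\beta>0$ put $w(x)=3^{-\beta n(x_1)}$. For a triadic interval $I$, let $n_I=\operatorname{ess\,inf}_In$. The definition gives three facts.

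- Either $n$ is constant on $I$, or $|\{y\in I:n(y)\ge n_I+k\}|=3^{-k}|I|$ for all $k\ge0$.
- Adjacent triadic intervals of equal length satisfy $|n_I-n_{I'}|\le1$. Indeed, if $n_I=k\ge1$, then $I$ lies in the middle third of a triadic interval of generation $k^2-1$, and that interval also contains $I'$.
- Descending $k$ generations changes $n_I$ by at most $\sqrt k+1$.

Consequently, the mean of $3^{-\beta un}$ over any interval is comparable to $3^{-\beta un_I}$ when $\beta u>-1$. Here $I$ is a triadic subinterval of comparable length. For $\beta u\le-1$ the function is not locally integrable. Thus $R_w=1+\beta$ and $\Gamma_w=\infty$, exactly as for $|x|^{\beta d}$.

The third fact gives $d_w=d$ and $s_F=0$. So differences characterize both spaces in the *entire unweighted range*, whereas $|x|^{\beta d}$ requires $s>\beta d/p$ in the Besov case.

If $\beta<p-1$, Theorem 4 shows that $g_\lambda^*$ is bounded on $L^p(w)$ for every $\lambda>\max(1,2/p)$. The Muckenhoupt–Wheeden condition requires $\lambda>2(1+\beta)/p$.

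## 8. The initial-data question

The paper [CLSW] also considers the space $\mathscr B$ normed by $\|f\|_{L^p(w)}+[f]_B$ with $h$ ranging over all of $\mathbb R^d$. For $\phi(r)=r^s$, $0<s<1$ and $L=1$, this is Dong and Kim's initial-data space for time-fractional equations. The trace space found by Kim and Woo is the inhomogeneous space $B$; see [CLSW, §5]. We determine exactly when the two agree.

**Proposition 6.** *Let $w\in A_\infty$. Then $\mathscr B$ equals the inhomogeneous space $B$, with equivalent norms, if and only if the following holds.*

- *If $q>p$: the inhomogeneous condition (B) holds with the restriction $|h|\le L$ removed.*
- *If $q\le p$: the inhomogeneous condition (B) holds, and for all probability vectors $(c_Q)_{Q\in\mathcal Q_0}$,*
$$\sum_{n\ge0}\Big(\sum_{Q\in\mathcal Q_0}c_Q\frac{m(Q^{(n)})}{m(Q)}\Big)^{q/p}\le C.\tag{8.1}$$

*Proof.* Keep $J=\{0,1,\dots\}$ and remove the upper bound from $\Omega_j$. Lemmas 2.3 and 3.1, §4.1 and Lemma 4.1 remain valid. So does (4.1) for cubes of side at most $1$. The proofs for $q>p$ use (4.1) only for those cubes, and so apply unchanged.

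Let $q\le p$. Lemma 4.1, (4.1) and (8.1) give $\|G_j\|_{L^t(|h|>1,\sigma)}\lesssim2^{-\varepsilon j}$. This handles the additional region and proves sufficiency.

For necessity of (8.1), take $c$ finitely supported and $f=\sum\xi_Q(c_Q/w(Q))^{1/p}\psi_Q$, so that $\|f\|_B\lesssim1$. For $|h|>\sqrt d$, Minkowski's inequality, (2.1) and (2.4) give
$$\mathbb E\|\Delta_h^Lf\|_{L^p(w)}\gtrsim\Big(\sum_Qc_Q\frac{w(Q-Lh)}{w(Q)}\Big)^{1/p}.$$
Hence $\|\sum c_QK_Q\|_{L^t(\sigma)}\lesssim1$. The reverse Minkowski inequality and Lemma 4.1, applied on each $A_{-n}$, give (8.1). ∎

**Scope.** We have not treated $\min(p,q)<1$ or the Triebel–Lizorkin analogue of Proposition 6. Outside $A_\infty$, the difference problem is settled here only in the range of Theorem 3.
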